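\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\Li{\mathop{\rm Li}\nolimits_2}
\def\Cl{\mathop{\rm Cl}\nolimits_2}
\def\mc{\mu_{\rm c}}

\title{The range of validity of Sylvester's first wave\\
for restricted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $p_N(n)$ of partitions of $n$ into at most $N$ parts is a sum of
waves, the first of which is a polynomial $W_1(N,n)$. For $N\to\infty$ we prove
that $W_1\sim p_N(n)$ beyond, and only beyond, a threshold $n=\mc N^2+O(N)$,
where $\mc\approx0.0007286$ solves a dilogarithmic equation. Below the
threshold, $W_1$ oscillates with an exponentially larger amplitude. Every fixed
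higher wave has the same threshold, and $W_1$ has $\kappa N+O(1)$ real zeros,
with $\kappa\approx0.8783$.
\end{abstract}

\emph{Sylvester's theorem} writes the number $p_N(n)$ of partitions of $n$ into
at most $N$ parts as a sum of \emph{waves} $W_1(N,n)+\dots+W_N(N,n)$
\cite{Ca,Sy}. The first wave is a polynomial in $n$, and for fixed $N$ it is
asymptotic to $p_N(n)$. O'Sullivan showed that this approximation fails
completely for $n=O(N)$, and left open its correct range on the scale
$n\asymp N^2$ \cite{O2,O3}. Here we determine that range \emph{exactly}.
We write $W_1$ as a loop integral (\ref{INT}), whose integrand has a real
saddle-point and a pair of complex ones. The real one reproduces $p_N(n)$, and
the complex ones add an oscillation (\ref{DIF}). Their heights cross at a single
value $\mc$ of $n/N^2$, defined by (\ref{MUC}). Above it the first wave is
\emph{exponentially accurate}, and below it the oscillation is
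\emph{exponentially dominant} (Theorem~1). The same analysis counts the real
zeros of $W_1$ (Theorem~2) and describes each fixed wave for all real $n$
(Theorem~3).

The main work, in Sect.~3, is to draw the loop through these saddle-points for a
whole interval of values of $n/N^2$. It uses one published numerical value,
(\ref{NUM}). All the other inequalities can be checked by hand.

\section{Setting and notations.}

Let $P_N(q)=\prod_{j=1}^N(1-q^j)^{-1}=\sum_n p_N(n)q^n$, with $p_N(n)=0$ for
$n<0$. The waves are
\begin{equation}\label{WAV}
W_k(N,n)=\sum_\omega\omega^{-n}R_\omega(N,n),\qquad
R_\omega(N,n)=\Res_{t=0}\,\e^{nt}P_N(\omega\e^{-t}),
\end{equation}
where $\omega$ runs over the primitive $k$-th roots of unity. Each $R_\omega$ is
a polynomial in $n$, so $n$ may be complex in it; $W_1=R_1$ has degree $N-1$.
With $\Delta=N(N+1)/2$, the identity $P_N(1/q)=(-1)^Nq^\Delta P_N(q)$ gives
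\begin{equation}\label{SYM}
R_\omega(N,-\Delta-n)=(-1)^{N-1}\omega^{-\Delta}R_{\bar\omega}(N,n).
\end{equation}
We put $\mu=n/N^2$ and $\nu=\mu+\frac14$. By (\ref{SYM}) it is enough to treat a
neighborhood of the half-line $\nu\ge0$.

Write $u=x+\mi y$, and let $D$ be the plane cut along $x=0$, $|y|\ge2\pi$. The
function $b(u)=\log[u/(1-\e^{-u})]$, with $b(0)=0$, is holomorphic in the
star-shaped domain $D$. Set
\begin{equation}\label{PHI}
B(u)=\int_0^1b(us)\,\d s,\qquad f(u)=1-\log u+B(u),\qquad \Phi(u)=\mu u+f(u),
\end{equation}
and call $h=\Re\Phi$ the \emph{height} and $\psi=\Im\Phi$ the \emph{phase}. For
$x>0$,
\[
f(u)=-\int_0^1\log(1-\e^{-us})\,\d s=\frac{H(u)}u,\qquad
H(u)=\zeta(2)-\Li(\e^{-u}).
\]
Here $|H|\le2\zeta(2)$ and $H'(u)=-\log(1-\e^{-u})$, whence
\begin{equation}\label{FP}
|u^2f'(u)+\zeta(2)|\le(1+|u|)/(\e^x-1)\qquad(x>0).
\end{equation}
On the cuts we always take boundary values from $x>0$. They are continuous, and
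analytic except at the multiples of $2\pi\mi$.

For real $\mu$,
\begin{equation}\label{HGT}
h(u)=\nu x-\frac12\int_0^1\log\Bigl[4\sinh^2\frac{xs}2+4\sin^2\frac{ys}2\Bigr]\d s .
\end{equation}
Thus $h(x+\mi y)<h(x)$ when $xy\ne0$. Also, if $\nu\ge0$, then $h$ decreases as
$x$ goes from $0$ to $-\infty$, and tends to $-\infty$ uniformly in $y$.
The classical values of $\Li$ on the unit circle give
\begin{equation}\label{AXI}
h(\mi y)=\frac{\Cl(y)}y,\qquad
\psi(\mi y)=\begin{cases}\nu y-\pi/2&(0<y\le2\pi),\\
\nu y-3\pi/2+2\pi^2/y&(2\pi\le y\le4\pi),\end{cases}
\end{equation}
where $\Cl(y)=-\int_0^y\log|2\sin(t/2)|\,\d t$ is Clausen's function.

Our numerical input is the saddle-point found in the disproof of Rademacher's
conjecture on partial fractions (\cite{DG}, \cite{O1}, \cite[Sect.~1.2]{O2}):
$f'$ has a zero $\sigma_0\approx1.6055+7.4234\,\mi$, and
\begin{equation}\label{NUM}
f(\sigma_0)=U-\mi V,\qquad 0.0680<U<0.0681,\qquad 0.1965<V<0.1966 .
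\end{equation}

\section{Integral forms for $W_1$ and $p_N$.}

We follow Drmota--Gerhold \cite{DG} and O'Sullivan \cite{O3} in using Cauchy
integrals on the scale $q=\e^{-u/N}$. In the identity
\[
P_N(\e^{-u/N})=\frac{N^N}{N!\,u^N}\exp\sum_{j=1}^Nb(ju/N),
\]
the sum is $NB(u)+b(u)/2+O(1/N)$ by the trapezoidal rule. Stirling's formula
then gives, uniformly for $u\ne0$ in any compact subset of $D$,
\begin{equation}\label{PRO}
P_N(\e^{-u/N})=(2\pi N)^{-1/2}\,\e^{b(u)/2}\,\e^{Nf(u)}\,(1+O(1/N)).
\end{equation}
The only pole in $D$ is $u=0$. So, with
$I(u)=(2\pi\mi N)^{-1}\e^{N\mu u}P_N(\e^{-u/N})$,
\begin{equation}\label{INT}
W_1(N,n)=\oint I(u)\,\d u,\qquad
p_N(n)=\int_{\xi-\mi\pi N}^{\xi+\mi\pi N}I(u)\,\d u\quad(n\in\mathbb Z,\ \xi>0),
\end{equation}
where the loop lies in $D$ and winds once around $0$.

Let $u_*$ be a simple zero of $\Phi'$ for a real value $\mu=\mu_0$. By a
\emph{pass} through $u_*$ we mean a compact, piecewise smooth arc in
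$D\setminus\{0\}$ which crosses $u_*$ along the direction of steepest descent,
and on which $h<h(u_*)$ at every other point. The saddle-point method
\cite[chap.~4]{Ol} and (\ref{PRO}) give
\begin{equation}\label{SAD}
\int_{\rm pass}I\,\d u=T(u_*)\,(1+O(1/N)),\qquad
T(u_*)=\frac{\e^{b(u_*)/2}\,\e^{N\Phi(u_*)}}{2\pi N^2\sqrt{f''(u_*)}}\,,
\end{equation}
where the root is such that $\mi/\sqrt{f''(u_*)}$ points along the arc. This
holds \emph{uniformly for complex $\mu$ near $\mu_0$}, with $u_*$ continued
analytically. Indeed the arc needs to be moved only in a small disk around
$u_*$, and outside that disk the strict inequality for $h$ persists.

\section{Saddle-points and passes.}

In this section $\mu$ is real, and $\mu_1=10^{-3}$. We use
$\Re\Phi'=\partial_xh=\partial_y\psi$ and $\Im\Phi'=\partial_x\psi=-\partial_yh$.
\medskip

1) \emph{The real saddle-point.} For $x>0$ we have
$f''(x)=\int_0^1s^2\,\d s/[4\sinh^2(xs/2)]>0$, and $f'$ increases from $-\infty$
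to $0$. So for $\mu>0$ there is one positive saddle-point $r=r(\mu)$, which
decreases with $\mu$. Its height $g(\mu)=\min_{x>0}\Phi(x)$ satisfies $g'=r$. By
(\ref{HGT}), any vertical segment centered at $r$ is a pass.

By (\ref{FP}), $-f'(4\pi)>1/100$, so $r>4\pi$ for $\mu\le\mu_1$. Since
$g=\mu r+H(r)/r$ and $1.6449<H(r)<\zeta(2)$ in that range,
\begin{equation}\label{GB}
2.565\sqrt\mu\le g(\mu)\le2\sqrt{\zeta(2)\mu}\qquad(0<\mu\le\mu_1).
\end{equation}

2) \emph{For $-\frac14<\mu\le\mu_1$, the function $\Phi'$ has exactly one zero
$\sigma=\sigma(\mu)$ in the half-strip $S=\{x>0,\ 0<y<3\pi\}$, and this zero is
simple.}

Truncate $S$ at a large $x$, remove small disks around $0$ and $2\pi\mi$, and
raise the bottom edge slightly. Going counterclockwise along the boundary, we
find the following signs.
\begin{itemize}
\item $\Im\Phi'>0$ on the bottom edge, because $f''>0$ on the real axis, and on
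the right edge, because $f''\sim2\zeta(2)/u^3$ there.
\item $\Im\Phi'>0$ on the top edge. Indeed
\begin{equation}\label{TOP}
\psi(x+3\pi\mi)=3\pi\Bigl[\mu-\frac{H(x+3\pi\mi)}{x^2+9\pi^2}\Bigr],
\end{equation}
and $H(x+3\pi\mi)=\zeta(2)-\Li(-\e^{-x})$ is positive with negative derivative.
\item $\Im\Phi'>0$ on the left edge for $7\pi/3\le y\le3\pi$, where $\Cl(y)/y$
has negative derivative.
\item $\Re\Phi'=\nu-2\pi^2/y^2\le\nu-18/49<0$ on the left edge for
$2\pi<y\le7\pi/3$.
\item $\Im\Phi'<0$ near $2\pi\mi$, where
$\Phi'=(2\pi\mi)^{-1}\log(1/|u-2\pi\mi|)+O(1)$.
\item $\Re\Phi'=\nu>0$ on the left edge for $0<y<2\pi$.
\item $\Im\Phi'=y/|u|^2+O(y)>0$ near $0$.
\end{itemize}
Thus $\Phi'$ visits in turn the upper, left, lower, right and upper half-planes.
Its winding number is $1$, which proves the claim.

It follows that $\sigma$ is analytic in $\mu$, and $\sigma(0)=\sigma_0$. Write
\begin{equation}\label{CTH}
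\Phi(\sigma)=c(\mu)+\mi\theta(\mu),\qquad\mbox{so that}\qquad
c'=\Re\sigma>0,\quad\theta'=\Im\sigma\in(0,3\pi).
\end{equation}
Then $c(0)=U$, and $\theta\le-V+3\pi\mu_1<-0.18$ throughout.

The endpoint $\mu=-\frac14$ is also regular. By (\ref{HGT}), $h(\mi y)$ is
strictly convex on $(0,2\pi)$, and its derivative runs from $-\infty$ to
$+\infty$. At its minimum $y_0$ we have $\Phi'(\mi y_0)=\nu$ and
$f''(\mi y_0)<0$. So $\mi y_0$ is a simple saddle-point for $\nu=0$, and it moves
into $S$ as $\nu$ increases. Hence $\sigma$ extends analytically, with
$\sigma(-\frac14)=\mi y_0$ and $\theta(-\frac14)=-\pi/2$.
\medskip

3) \emph{The threshold.} We first show that
\begin{equation}\label{RES}
\Re\sigma<2\pi\qquad(-1/96\le\mu\le\mu_1).
\end{equation}
For $0\le\mu\le\mu_1$, every $u\in\overline S$ with $x\ge2\pi$ has
\begin{equation}\label{LEV}
\psi(u)\ge-\zeta(2)y/|u|^2-\Li(\e^{-x})/|u|\ge-\pi/24-0.001>\theta ,
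\end{equation}
so it cannot be $\sigma$. For $-1/96\le\mu\le0$, a saddle-point in $S$ with
$x\ge2\pi$ would satisfy $|\mu u^2-\zeta(2)|<0.04$ by (\ref{FP}). But
$\Re(\mu u^2)=|\mu|(y^2-x^2)\le5\pi^2/96<0.52$. This proves (\ref{RES}).

Consequently $(g-c)'=r-\Re\sigma>2\pi$ on $(0,\mu_1]$, and $U<c<U+2\pi\mu$ there.
By (\ref{NUM}) and (\ref{GB}), $g<c$ at $\mu=0.00070$ and $g>c$ at
$\mu=0.00082$. So there is a unique $\mc\in(0,\mu_1]$ with
\begin{equation}\label{MUC}
g(\mc)=c(\mc),\qquad\mbox{and}\qquad0.00070<\mc<0.00082 .
\end{equation}

4) \emph{The descent curves.} Let $-\frac14<\mu\le\mu_1$ and
$y_*=\min(3\pi,\pi\sqrt{2/\nu})$; note that $y_*>7\pi/3$. We distinguish three
arcs of $\partial S$:
\[
A_1=\mi\,(0,2\pi),\qquad A_2=\mi\,(2\pi,y_*),\qquad
A_3=\mi\,[y_*,3\pi]\mbox{ followed by the top edge.}
\]
By (\ref{AXI}) and (\ref{TOP}), $\psi$ is strictly monotone on each of them, and
$\psi<3\pi\mu$ on $A_3$. On the real axis, $\psi=0\ne\theta$.

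Two curves of steepest descent leave $\sigma$, and $\psi=\theta$ on both. As $S$
contains no other saddle-point, each of them leaves every compact subset of $S$.
Its limit set is connected, and avoids $0$, where $h\to+\infty$. Since $\psi$
takes the value $\theta$ only finitely often on $\partial S$, each curve ends at
a single point of $\partial S$ or at infinity.

It cannot end on $A_2$. There $\partial_xh<0$, so the direction of descent points
into $S$. It cannot end at $2\pi\mi$ either, since the signs in step 2 give
$\psi(x+\mi y)<\psi(\mi y)\le\psi(2\pi\mi)$ at nearby points of $S$. At infinity
$\psi-\mu y\to0$, so a curve can end there only if $\mu<0$ and
$\theta\ge3\pi\mu$, and then $\psi\ne\theta$ on $A_3$.

Thus there is at most one possible endpoint on $A_1$, and at most one on
$A_3\cup\{\infty\}$. The two curves cannot share an endpoint. Otherwise they
would enclose a domain in which the bounded harmonic function $\psi$ has boundary
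value $\theta$, and $\psi$ would be constant. Hence \emph{one curve ends on $A_1$
and the other on $A_3\cup\{\infty\}$.}
\medskip

5) \emph{The passes through $\sigma$.} We now construct, in the upper half of
$D$:
\begin{itemize}
\item[(A)] for $-\frac14\le\mu\le0$, a pass through $\sigma$ from the positive to
the negative real axis;
\item[(B)] for $0\le\mu\le\mu_1$ and any $Y\ge4\pi$, a pass $\Gamma_\mu$ through
$\sigma$ from $2\pi+\mi Y$ to the negative real axis, contained in
$\{x\le2\pi\}$.
\end{itemize}
If $\mu=-\frac14$, take a long segment of the line $y=y_0$ and join its ends
vertically to the real axis. This is a pass by (\ref{HGT}). Otherwise we prolong
the two descent curves while keeping $h<c$. Any portion that meets the cut is
afterwards pushed slightly into $x>0$, which continuity allows.

From the endpoint on $A_1$, go horizontally far to the left and then down to the
real axis. By (\ref{HGT}), $h<c$ on the way.

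If the other curve goes to infinity, then $\mu<0$. We leave it at a large $x$ and
go down to the real axis, with $h\le\mu x+f(x)<c$.

Otherwise it ends on $A_3$. As $h$ decreases along $\mi\,[y_*,3\pi]$, we can reach
a point $x_1+3\pi\mi$ with $x_1\ge0$ and height less than $c$. From there we go
up to $x_1+4\pi\mi$, and this does not raise the height. Indeed, for
$3\pi\le y\le4\pi$ the formula $\Li(w)=-\int_0^1\log(1-sw)\,\d s/s$ gives
$\Im H(u)\le0$ and $\Re H(u)\le H(x+3\pi\mi)$, so that
\[
\Re f(u)=\frac{x\Re H+y\Im H}{x^2+y^2}\le\frac{x\,H(x+3\pi\mi)}{x^2+9\pi^2}
=\Re f(x+3\pi\mi).
\]
Next we go to the right along $y=4\pi$, where
\[
h\le\chi(x):=x\Bigl[\mu+\frac{\zeta(2)}{x^2+16\pi^2}\Bigr].
\]
Note that $\zeta(2)/16\pi^2=1/96$. There are three cases.
\begin{itemize}
\item If $\mu\le-1/96$, then $\chi$ is decreasing, and
$\chi(x_1)\le h(x_1+3\pi\mi)<c$.
\item If $-1/96\le\mu\le0$, then $\chi\le\pi/48+2\pi\mu$. Indeed both sides are
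affine in $\mu$, and the inequality holds at the two ends. Since $\pi/48<U$, and
$c\ge U+2\pi\mu$ by (\ref{RES}), again $\chi<c$.
\end{itemize}
In these two cases we go down to the real axis at a large $x$, where
$\mu x+f(x)<c$. This proves (A).
\begin{itemize}
\item If $0\le\mu\le\mu_1$, both descent curves lie in $x<2\pi$ by (\ref{LEV}).
We follow $y=4\pi$ as far as $x=2\pi$, and then go up to $2\pi+\mi Y$. On these
two segments
\[
h\le2\pi\mu+\frac{2\pi\zeta(2)}{20\pi^2}+\frac{\Li(\e^{-2\pi})}{4\pi}<0.06<U\le c .
\]
\end{itemize}
This proves (B).

\section{The two regimes of $W_1(N,n)$, $N\to\infty$.}

All our loops are symmetric about the real axis. We write $G(\mu)$ for the
integral of $I$ over a pass through $\sigma$, so that the mirror arc contributes
$G^*(\mu)=\overline{G(\bar\mu)}$.

If $r>2\pi$, let $\Lambda$ be the polygonal arc with vertices $2\pi-\mi Y$,
$r-\mi Y$, $r+\mi Y$, $2\pi+\mi Y$, where $Y$ is so large that
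$2\zeta(2)/Y<f(r)$. On its horizontal sides $h\le\mu r+2\zeta(2)/Y<g$, so
$\Lambda$ is a pass through $r$.

\subsection*{[$\mu\le\mu_1$]}

For $-\frac14\le\mu_0\le0$, form the loop from (A). For $0<\mu_0\le\mu_1$, form it
from $\Lambda$, $\Gamma_{\mu_0}$ and the mirror image of $\Gamma_{\mu_0}$. By
(\ref{SAD}), for complex $\mu$ near $\mu_0$,
\begin{equation}\label{THR}
W_1=G+G^*+E,\qquad G=T(\sigma)(1+O(1/N)),
\end{equation}
where $E=0$ in the first case and $E=T(r)(1+O(1/N))$ in the second. The formulae
must agree on overlapping neighborhoods, so the root $\sqrt{f''(\sigma)}$ is
continuous in $\mu$. At $\mu=-\frac14$ it is $-\mi\,|f''|^{1/2}$.

For integers $n$ we claim that, uniformly in $-\frac14\le\mu\le\mu_1$,
\begin{equation}\label{DIF}
W_1(N,n)-p_N(n)=2\Re T(\sigma)+O(|T(\sigma)|/N).
\end{equation}
For $n<0$ this is (\ref{THR}). For $n\ge0$ take $\xi=25$ and $Y=1000$, and prolong
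$\Gamma_\mu$ horizontally to $\xi+\mi Y$. On the added segment
$h\le0.025+2\zeta(2)/Y<U$, so we still have a pass. Close the loop along $x=\xi$.
The segment $|y|\le Y$ of this line is common to the two integrals (\ref{INT}).
On the rest of the line, $q=\e^{-u/N}$ satisfies
\[
\log|P_N(q)|\le\Bigl|\sum_{j=1}^Nq^j\Bigr|+\sum_{m\ge2}\frac1m\sum_{j\ge1}|q|^{jm}
\le\frac{\pi N}Y+\frac{(\zeta(2)-1)N}\xi<0.03\,N .
\]
That part of the integral for $p_N(n)$ is therefore $O(\e^{0.055N})$. It is
negligible against $|T(\sigma)|\asymp N^{-2}\e^{Nc}$, and (\ref{DIF}) follows.

\subsection*{[$\mu>\mc$]}

We first evaluate $p_N(n)$ for any $\mu>0$, taking $\xi=r$. Let $J$ be the segment
$x=r$, $|y|\le3\pi/2$. For $q=\e^{-(r+\mi y)/N}$ and $j\le N$,
\[
\frac{|1-q^j|^2}{(1-|q|^j)^2}=1+\frac{\sin^2(jy/2N)}{\sinh^2(jr/2N)}
\ge\Bigl(\coth\frac r2\Bigr)^{2\sin^2(jy/2N)},
\]
because $1+Ks\ge(1+K)^s$ for $K\ge0$ and $0\le s\le1$. Moreover
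$\sum_{j\le N}\sin^2(jy/2N)\ge N/2-\pi N/(2|y|)\ge N/6$ for
$3\pi/2\le|y|\le\pi N$. So, for bounded $r$,
\begin{equation}\label{MIN}
p_N(n)=\int_JI\,\d u+O\bigl(\e^{Ng}\tanh^{N/6}(r/2)\bigr).
\end{equation}
Since $T(r)\asymp rN^{-2}\e^{Ng}$, the error is $O(\e^{-\delta N}T(r))$ for some
$\delta>0$, uniformly for $\mu$ bounded away from $0$. On compact sets of $\mu>0$
we recover Szekeres's formula \cite{S1,S2}
\begin{equation}\label{SZE}
p_N(n)=T(r)(1+O(1/N)).
\end{equation}

Now let $\mu>\mc$. We exhibit a loop that contains $J$ and has $r$ as its only
highest point.

If $r>2\pi$, use $\Lambda$ with the \emph{fixed} arc $\Gamma_{\mc}$ and its mirror
image. These arcs lie in $x\le2\pi$, and $g'>2\pi$ on $[\mc,\mu]$. So on them
\[
h\le c(\mc)+2\pi(\mu-\mc)=g(\mc)+2\pi(\mu-\mc)<g(\mu).
\]

If $r\le2\pi$, use a rectangle with right side on $x=r$, left side far to the
left, and horizontal sides just inside $|y|=2\pi$. For $0\le x\le r$,
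\[
h(x+2\pi\mi)=\mu x+\frac{xH(x)}{x^2+4\pi^2}\le\mu r+\frac{H(r)}{4\pi}<g ,
\]
and (\ref{HGT}) takes care of $x<0$.

In both cases the strict inequalities persist for nearby $\mu$. Hence, on compact
sets of $\mu>\mc$, and for some $\delta>0$,
\begin{equation}\label{TAM}
W_1=T(r)(1+O(1/N)),\qquad W_1-\int_JI\,\d u=O(\e^{-\delta N}T(r)).
\end{equation}

These estimates also hold uniformly as $\mu\to\infty$, that is, as $r\to0$. For the
first, integrate over the circle $u=rv$, $|v|=1$. Since $\mu r=1-rB'(r)$,
\[
\Phi(rv)=1-\log r+\bigl[(1-rB'(r))\,v-\log v+B(rv)\bigr].
\]
The bracket is analytic in $r$ near $0$, and has a saddle-point at $v=1$. At $r=0$
it is $v-\log v$, for which the unit circle is a pass. So the argument for
(\ref{SAD}) applies with $r$ as the parameter. For the second estimate, use the
rectangle with right side $J$ and left side on $x=-1$. On the three sides other
than $J$, $h$ is bounded above by an absolute constant, whereas $g\ge1-\log r$.
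Their contribution is thus at most $N^2C^Nr^{N-1}T(r)$, with $C$ absolute. This
suffices once $r$ is small.

\subsection*{Recapitulation}

By (\ref{MIN}) and (\ref{TAM}), $W_1/p_N(n)-1$ is exponentially small for
$\mu\ge\mc+\eps$. For $0.0007\le\mu\le\mu_1$, (\ref{SZE}) gives
\begin{equation}\label{RAT}
|T(\sigma)|/p_N(n)\asymp\e^{N(c-g)},\qquad\mbox{where}\quad(c-g)'<-2\pi .
\end{equation}
For $0\le\mu\le0.0007$ we have $c\ge U>0.068$, while
\[
p_N(n)\le\inf_{t>0}\e^{nt}P_N(\e^{-t})\le\inf_{t>0}\e^{nt+\zeta(2)/t}\le\e^{0.0679N}.
\]
Finally, put $n=\mc N^2+\tau N$ with $\tau$ bounded. Then (\ref{CTH}),
(\ref{DIF}) and (\ref{SZE}) yield
\begin{equation}\label{WIN}
\frac{W_1(N,n)}{p_N(n)}=1+\Re\bigl[C_0\,\e^{\mi N\theta(\mc)}\,
\e^{\tau(\sigma(\mc)-r(\mc))}\bigr]+O(1/N),
\end{equation}
with a constant $C_0\ne0$. The bracket makes a full turn on every $\tau$-interval
of length $2\pi/\Im\sigma(\mc)$, so the ratio cannot tend to $1$ uniformly on such
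an interval. On the other hand, it tends to $1$ as $\tau\to+\infty$, by
(\ref{DIF}) and (\ref{RAT}). We have proved:
\medskip

{\bf Theorem 1} (range of validity of the first wave).
\emph{Let $\mc$ be defined by (\ref{MUC}), and let $N\to\infty$. Then
$W_1(N,n)/p_N(n)\to1$ uniformly in the integers $n\ge n_0(N)\ge0$ if and only if}
\[
\bigl(n_0(N)-\mc N^2\bigr)/N\to+\infty .
\]
\emph{Moreover, for each $\eps>0$ there is $\delta>0$ such that, for large $N$:}
\begin{align*}
&\mbox{\bf [$n\ge(\mc+\eps)N^2$]}&&W_1=p_N(n)\,(1+O(\e^{-\delta N}));\\[4pt]
&\mbox{\bf [$0\le n\le(\mc-\eps)N^2$]}&&W_1=2\Re T(\sigma)+O(|T(\sigma)|/N),\\
&&&|T(\sigma)|\ge\e^{\delta N}p_N(n).
\end{align*}
\emph{The passage between the two regimes is given by (\ref{DIF}) and
(\ref{WIN}).}
\medskip

In the second regime, the argument of $T(\sigma)$ advances by $\Im\sigma+o(1)$ when
$n$ increases by $N$. So $W_1$ takes exponentially excessive values of both signs.

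Szekeres obtained (\ref{SZE}) first for $n/N^2$ above a fixed constant \cite{S1},
and then in general \cite{S2}. As we recall it, the earlier paper covers
$n\ge0.135N^2$, with the first wave as main term; we have not been able to recheck
that constant. He also suggested that, for $N=n$, the waves should approach the
terms of the Hardy--Ramanujan--Rademacher series (see \cite[Sect.~1.2]{O2}).

O'Sullivan refuted this suggestion \cite{O2}. He later gave complete asymptotic
expansions of each fixed wave for $n=O(N)$ \cite[Theorem~1.4]{O3}, building on
\cite{DG}. Their leading term for $W_1$ is the case $\mu=O(1/N)$ of (\ref{DIF}).

On the scale $N^2$, he proved that the sum of the first $100$ waves approximates
$p_N(n)$ for $0.2\le n/N^2\le2.9$ \cite[Theorem~1.4]{O2}. He remarked there that
the first wave alone should suffice, and that the correct range should be much
larger. Theorem~1 confirms both expectations and gives the optimal range.
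\medskip

The bounds in (\ref{MUC}) are proved; the further digits that we quote are
numerical. They come from $\sigma'=-1/f''(\sigma)$, which gives
\[
c(\mu)\approx0.0680762+1.60553\,\mu-15.93\,\mu^2,\qquad
\theta(\mu)\approx-0.196576+7.42343\,\mu+7.64\,\mu^2 .
\]
With $g(\mu)\approx2\sqrt{\zeta(2)\mu}$, we find $\mc\approx0.0007286$. The first
wave is thus valid up to $N\approx37\sqrt n$. For $N=n=1500$ and $1600$, the main
term of (\ref{DIF}) is about $0.99\times10^{39}$ and $-8.5\times10^{41}$. The
differences $W_1-p_N(n)$ obtained from \cite[Table~2]{O2} are $0.99\times10^{39}$
and $-8.4\times10^{41}$.

\section{The real zeros of the first wave.}

Formula (\ref{THR}) holds for complex $\mu$, so it also locates the zeros of the
polynomial $W_1$. Let $K$ be a large constant.

First let $-\frac14-\frac1{4N}\le\mu\le\mc-K/N$. We cover this interval by finitely
many of the neighborhoods in (\ref{THR}), and put $G_1=G+E/2$ in each. Then
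$W_1=2\Re G_1$ for real $\mu$. On a disk of radius $1/N$ around any point of the
interval, $E/G=O(\e^{-2\pi K})$, because $(g-c)'>2\pi$. Cauchy's estimate gives
\[
G_1'/G_1=N\sigma+O(1)+O(N\e^{-2\pi K}).
\]
Since $\Im\sigma$ is bounded below, $\arg G_1$ has a positive derivative of order
$N$ once $K$ is large. Also $\arg G_1=N\theta(\mu)+O(1)$. The real zeros of $W_1$
are the points where $\arg G_1\equiv\pi/2\pmod\pi$. They are therefore simple, and
their number in a subinterval is $N/\pi$ times the increase of $\theta$, up to
$O(1)$. In particular there is one within $O(1/N)$ of $\mc$.

For $\mu\ge\mc+K/N$, the term $T(r)>0$ dominates in (\ref{THR}) and (\ref{TAM}).
There are no real zeros in this range.

It remains to treat $n=\mc N^2+\tau N$ with $|\tau|\le K$. By (\ref{THR}), the
function $N^2\e^{-Ng(\mc)}W_1$ is bounded on the disk $|\tau-K|\le4K$, and bounded
away from $0$ at its center. By Jensen's formula it has $O(1)$ zeros in
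$|\tau-K|\le2K$.

Using the symmetry (\ref{SYM}) and $\theta(-\frac14)=-\pi/2$, we obtain:
\medskip

{\bf Theorem 2} (real zeros).
\emph{The polynomial $n\mapsto W_1(N,n)$, of degree $N-1$, has $\kappa N+O(1)$ real
zeros, where}
\[
\kappa=1+2\,\theta(\mc)/\pi .
\]
\emph{All but $O(1)$ of them are simple, and the largest is $\mc N^2+O(N)$. For
$-\frac14\le\mu'<\mu''\le\mc$, the number of zeros in $[\mu'N^2,\mu''N^2]$ is
$N[\theta(\mu'')-\theta(\mu')]/\pi+O(1)$.}
\medskip

From $-V<\theta(\mc)<-V+3\pi\mc$ we get $0.874<\kappa<0.880$. Numerically,
$\kappa\approx0.8783$.

\section{Extension to the higher waves.}

Fix a primitive $k$-th root of unity $\omega$, and put $M=N/k$ and
$m=\lfloor M\rfloor$. Let $\beta_j=b$ if $k\mid j$. Otherwise let
$\beta_j(v)=-\log(1-\omega^j\e^{-v})$, with the principal value at $v=0$. These
functions are holomorphic for $kv\in D$, and
\[
\sum_{j=1}^k\beta_j(v)=b(kv)-\log k,\qquad
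P_N(\omega\e^{-u/kN})=\frac{N^m}{m!\,u^m}\exp\sum_{j=1}^N\beta_j(ju/kN).
\]
For a smooth function $F$ and $1\le l\le k$, the midpoint rule gives
\[
\sum_{\substack{1\le j\le N\\ j\equiv l\ (k)}}F(j/N)=M\int_0^1F
+\Bigl(\frac12-\frac lk\Bigr)F(0)
+\Bigl(\frac12-\Bigl\{\frac{N-l}k\Bigr\}\Bigr)F(1)+O(1/N),
\]
where $\{\cdot\}$ is the fractional part. With Stirling's formula, this extends
(\ref{PRO}) to
\[
P_N(\omega\e^{-u/kN})=(2\pi M)^{-1/2}\,a_\omega(u)\,\e^{Mf(u)}\,(1+O(1/N)),
\]
\[
a_\omega(u)=\Bigl(\frac uk\Bigr)^{M-m}\exp\sum_{l=1}^k
\Bigl[\Bigl(\frac12-\frac lk\Bigr)\beta_l(0)
+\Bigl(\frac12-\Bigl\{\frac{N-l}k\Bigr\}\Bigr)\beta_l\Bigl(\frac uk\Bigr)\Bigr]
\]
(compare \cite{O3}). The factor $a_\omega$ does not vanish for $u\ne0$, and depends
on $N$ only through $N\bmod k$. The product $a_\omega\e^{Mf}$ is single-valued.

The substitution $t=u/kN$ in (\ref{WAV}) turns $\e^{nt}$ into $\e^{M\mu u}$. So the
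exponent is $M\Phi(u)$, with \emph{the same function $\Phi$ for every $k$}, and the
loops used for (\ref{THR}) and for the first estimate in (\ref{TAM}) apply
unchanged. A pass through $u_*$ now contributes
\[
T_\omega(u_*)=\frac{a_\omega(u_*)\,\e^{N\Phi(u_*)/k}}{2\pi N^2\sqrt{f''(u_*)}}\,,
\]
where the root at $\bar\sigma$ is the conjugate of the root at $\sigma$. This
proves:
\medskip

{\bf Theorem 3} (a common threshold).
\emph{Fix $\omega$ and a small $\eps>0$. Uniformly for real $n\ge-N^2/4$,}
\[
R_\omega(N,n)=\sum_{u_*}T_\omega(u_*)\,(1+O(1/N)),
\]
\emph{where $u_*$ runs over $\{\sigma,\bar\sigma\}$ if $\mu\le\mc-\eps$, over
$\{\sigma,\bar\sigma,r\}$ if $|\mu-\mc|\le\eps$, and over $\{r\}$ if
$\mu\ge\mc+\eps$.}
\medskip

By (\ref{WAV}), the $k$ polynomials that represent $W_k$ on the residue classes of
$n\bmod k$ are the discrete Fourier transform of the $R_\omega$. The largest of them
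thus has the order of the largest $R_\omega$. Each fixed wave therefore passes from
the exponential scale $\e^{Nc/k}$ to the scale $\e^{Ng/k}$ at the same point $\mc$.
Waves whose index $k$ grows with $N$ are not covered here.

\end{document}
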